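\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dK}{\,d\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{den}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[The fractional $p$-Laplacian evolution with non-integrable data]{The fractional $p$-Laplacian evolution \\ with non-integrable data: a complete Widder theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the nonnegative weak solutions of $u_t+(-\Delta)^s_p u=0$ in $\R^N\times(0,T)$, for all $N\ge1$, $s\in(0,1)$ and $p>2$. Every such solution has a Radon measure as its initial trace, and is uniquely determined by it. A measure is a trace if and only if it satisfies an explicit nonlinear integrability condition, and in that case the solution is global in time. In particular, and in contrast with the local equation, there is no blow-up. The datum $|x|^b$, with $b>-N$, is allowed exactly when $b<sp/(p-1)$, and it generates a self-similar solution which attracts all solutions whose data have the same behavior at infinity. The main tools are a global smoothing effect and a Cauchy estimate on balls whose radii are adapted to the datum, together with a lower bound for the $L^1$ dissipation at small scales.
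\end{abstract}

\maketitle

\section{Introduction}

We study nonnegative solutions of the \emph{fractional $p$-Laplacian evolution equation}
\begin{equation}\label{eq}
u_t+(-\Delta)^s_p u=0\quad\text{in }\R^N\times(0,T),\qquad
(-\Delta)^s_pf(x):=\mathrm{p.v.}\!\int_{\R^N}\frac{|f(x)-f(y)|^{p-2}(f(x)-f(y))}{|x-y|^{N+sp}}\,dy,
\end{equation}
for $N\ge1$, $s\in(0,1)$ and $p>2$. We assume nothing as $t\to0$, and at spatial infinity only what is needed to write the weak formulation. Our goal is a \emph{Widder theory} for \eqref{eq}, namely an answer to three questions. Does every nonnegative solution have an initial trace? Which traces occur? Does the trace determine the solution?

For the heat equation the answers go back to \cite{W}. For the porous medium equation they are due to Aronson and Caffarelli \cite{AC}, B\'enilan, Crandall and Pierre \cite{BCP}, and Dahlberg and Kenig \cite{DK}; rough densities were recently included in \cite{GMPS}. For the local $p$-Laplacian with $p>2$, DiBenedetto and Herrero \cite{DH} characterized the traces and proved uniqueness for locally integrable data. In that case the critical growth is $|x|^{p/(p-2)}$, and data with such a growth blow up in finite time. In the nonlocal setting, the linear equation is covered by \cite{BPSV,BSV}. For the fractional porous medium equation, initial traces were studied in \cite{BV} and finite measure data in \cite{GMP}.

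The closest precedents for \eqref{eq} are the following. The semigroup theory in Lebesgue spaces is contained in \cite{MRT,V1,V2}. In \cite{V2} V\'azquez constructs the fundamental solution for $p>2$ and shows that it attracts integrable solutions. In \cite{V3} he treats growing data, but in the fast diffusion range $p<2$, by means of weighted $L^1$ estimates. To the best of our knowledge, for $p>2$ the optimal class of data and uniqueness for general measures have remained open. The operator is nonlinear, so the duality and potential methods used for porous medium equations are not available. Moreover, two growth rates compete: scaling singles out $|x|^{sp/(p-2)}$, whereas convergence of the integral in \eqref{eq} singles out the smaller rate $|x|^{sp/(p-1)}$.

Our starting point is an idea of Muratori, Petitt and Quir\'os \cite{MPQ}. To treat non-integrable data for an inhomogeneous porous medium equation, they use a uniformly local norm built on balls whose radius depends on the center, so that diffusion acts on all of these balls on the same time scale. In this norm they prove a global smoothing effect and a Cauchy estimate, and then obtain asymptotics by rescaling. In \cite{MPQ} the radius is a power of $|x|$ dictated by the density. Here there is no density, and we let the \emph{datum} dictate the radius. The radius must also be compatible with long jumps, which we achieve by means of the Rubio de Francia algorithm \cite{RdF}.

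Measure data require a further argument, since two solutions with the same trace are at first close only in a weak sense. We show that, if their difference did not vanish in $L^1_{\loc}$ as $t\to0$, then it would dissipate a fixed amount of mass in every time interval $(0,t)$, which is impossible.

\medskip

Theorems \ref{T-trace}, \ref{T-exist} and \ref{T-uniq} answer the three questions above. Theorem \ref{T-asym} applies them to the large-time behavior of solutions with power-like data. Sign-changing solutions are not considered.

\section{Preliminary material and statements of the main results}

\subsection{Notation and concept of solution}
We set
\[
\sigma:=sp,\qquad \gamma:=\frac{\sigma}{p-2},\qquad \lambda:=N(p-2)+\sigma,\qquad \alpha:=\frac N\lambda,\qquad \omega(x):=(1+|x|)^{-N-\sigma},
\]
and note that $\gamma(p-1)=\gamma+\sigma$. We also write $J(a):=|a|^{p-2}a$, $\delta f:=f(x)-f(y)$ and $d\mathcal K:=|x-y|^{-N-\sigma}dx\,dy$. Balls are open and measures are nonnegative Radon measures. Unless otherwise stated, $C$ and $c$ are positive constants that depend only on $N,s,p$.

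\begin{den}\label{D-sol}
Let $\Omega\subset\R^N$ be open and let $I$ be an open interval. A function $u\ge0$ on $\R^N\times I$ is a solution in $\Omega\times I$ if
\[
u\in C\big(I;L^2_{\loc}(\Omega)\big)\cap L^p_{\loc}\big(I;W^{s,p}_{\loc}(\Omega)\big)\cap L^{p-1}_{\loc}\big(I;L^{p-1}(\R^N,\omega)\big)
\]
and
\[
\int_I\!\int u\,\varphi_t\,dx\,dt=\frac12\int_I\!\iint J(\delta u)\,\delta\varphi\dK\,dt\qquad\forall\varphi\in C^\infty_c(\Omega\times I).
\]
A solution in $\R^N\times(0,T)$ has trace $\mu$ if $\int u(t)\varphi\,dx\to\int\varphi\,d\mu$ as $t\to0$, for all $\varphi\in C_c(\R^N)$.
\end{den}

As usual, Steklov averaging allows us to test with a Lipschitz function of $u$, or of the difference of two solutions, times a Lipschitz cutoff. The equation is invariant under
\begin{equation}\label{scal}
u\ \mapsto\ H^{-1}u\big(x_0+Rx,\;t_0+R^\sigma H^{2-p}\,t\big),\qquad R,H>0 .
\end{equation}
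We will use the following two known results.

\smallskip

\noindent(K1) \emph{Semigroup solutions} \cite{MRT,V1,V2}. Let $\Omega$ be a ball or $\R^N$, and let $0\le v_0\in L^1(\Omega)\cap L^\infty(\Omega)$. There is a solution $v$ in $\Omega\times(0,\infty)$ that vanishes outside $\Omega$, belongs to $C([0,\infty);L^2(\R^N))\cap L^p_{\loc}([0,\infty);W^{s,p}(\R^N))$, and satisfies $v(0)=v_0$ and $\|v(t)\|_{q}\le\|v_0\|_{q}$ for all $q\in[1,\infty]$.

\smallskip

\noindent(K2) \emph{H\"older estimate}. Let $u$ be a solution in $\R^N\times(0,T)$ with $T>1$. Suppose that $u\le L$ in $B_1\times(\frac12,1]$ and that $\int u(t)^{p-1}\omega\le L$ for $t\in(\frac12,1]$. Then, for some $\beta_0=\beta_0(N,s,p)>0$,
\[
|u(x,t)-u(x',t')|\le C(L)\big(|x-x'|^s+|t-t'|^{\beta_0}\big)\qquad\text{in }B_{1/2}\times[\tfrac34,1].
\]
In fact every spatial exponent below $\min\{1,sp/(p-1)\}$ is allowed. This is proved in \cite{BLS} for globally bounded solutions, and in \cite{Ta} under a bound on the tail.

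\subsection{Assumptions on the initial data}
The \emph{intrinsic radius} of a measure $\mu$ is the lower semicontinuous function
\[
\mathcal R_\mu(x):=\sup\big\{R>0:\ \mu(B_R(x))>R^{N+\gamma}\big\},\qquad \sup\emptyset:=0 .
\]
We say that $\mu$ is \emph{admissible} if
\begin{equation}\label{adm}
\int_{\R^N}\frac{\mathcal R_\mu(x)^{\frac{sp(p-1)}{p-2}}}{(1+|x|)^{N+sp}}\,dx<\infty ,
\end{equation}
that is, if $\mathcal R_\mu^\gamma\in L^{p-1}(\R^N,\omega)$. The condition is genuinely nonlinear. For a point mass $M$ at a distant point $x_0$, the integral is comparable to $M^{1+\sigma(p-2)/\lambda}|x_0|^{-N-\sigma}$.

\subsection{A key functional space}
Given $A>0$, we call \emph{gauge} a function $r:\R^N\to(0,\infty)$, with Lipschitz constant at most $1/20$, such that $h:=r^\gamma$ satisfies
\begin{equation}\label{gauge}
\int_{|y-x|>r(x)}\frac{h(y)^{p-1}}{|x-y|^{N+\sigma}}\,dy\le A\,h(x)\qquad\forall x\in\R^N .
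\end{equation}
In particular $h\in L^{p-1}(\R^N,\omega)$. The following lemma, proved in Appendix \ref{app}, fixes $A$ once and for all.

\begin{lem}\label{L-gauge}
There is $A=A(N,s,p)$ such that, for every $0\le f\in L^{p-1}(\R^N,\omega)$ and every $r_0\ge1$, some gauge $r\ge r_0$ satisfies
\[
\fint_{B_R(x)}f\le R^\gamma\qquad\forall x\in\R^N,\ \forall R\ge r(x).
\]
\end{lem}

To each gauge we associate the following analogue of the norm of \cite{MPQ}:
\[
\|\mu\|_r:=\sup_{x\in\R^N} r(x)^{-N-\gamma}\,\mu\big(B_{4r(x)}(x)\big).
\]
Since $r$ varies slowly, a covering argument shows that replacing $4r(x)$ with $r(x)$ or $5r(x)$ gives an equivalent norm. The scaling \eqref{scal} with $R=r(x_0)$ and $H=h(x_0)$ does not change the time unit. It turns $r$ into the gauge $r(x_0+R\,\cdot)/R$, which equals $1$ at the origin, and it preserves the norm. We refer to this as \emph{normalizing at $x_0$}.

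For every $g\ge0$ we have
\begin{equation}\label{aver}
\int_{|y-x|>2r(x)}\frac{g(y)\,dy}{|x-y|^{N+\sigma}}\le C\int_{|y-x|>r(x)}\bigg(\fint_{B_{r(y)}(y)}g\bigg)\frac{dy}{|x-y|^{N+\sigma}} .
\end{equation}
Indeed, let $|y'-x|>2r(x)$ and $y\in B_{r(y')/2}(y')$. Then $|y-x|>r(x)$ and $y'\in B_{r(y)}(y)$, while $r(y)$ and $|y-x|$ are comparable to $r(y')$ and $|y'-x|$. So \eqref{aver} follows from Fubini's theorem.

Finally, we say that $r$ \emph{$\eps$-controls} $\mu$ if
\[
\mu(B_R(x))\le\eps R^{N+\gamma}\qquad\forall x\in\R^N,\ \forall R\ge r(x).
\]
In this case $\|\mu\|_r\le4^{N+\gamma}\eps$. If $\eps\le1$ we also have $\mathcal R_\mu\le r$, so that $\mu$ is admissible. The converse is proved in Appendix \ref{app}.

\begin{lem}\label{L-adm}
Let $\eps>0$.

\emph{(a)} Every admissible measure is $\eps$-controlled by a gauge $r\ge1$.

\emph{(b)} Given $0\le f\in L^{p-1}(\R^N,\omega)$ and $M>0$, a single gauge $r\ge1$ $\eps$-controls all measures $\mu\le f\,dx+\mu'$ with $\mu'(\R^N)\le M$.
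\end{lem}

\subsection{Main results and paper organization}

\begin{thm}[Initial traces]\label{T-trace}
Let $u$ be a solution in $\R^N\times(0,T)$. Then $u$ is continuous, it has a trace $\mu$, and $\mu$ is admissible. Moreover, $\int_0^{T'}\!\int u^{p-1}\omega<\infty$ for all $T'<T$.
\end{thm}

\begin{thm}[Global existence and smoothing]\label{T-exist}
Every admissible measure $\mu$ is the trace of a solution $u$ in $\R^N\times(0,\infty)$. If $r\ge1$ is a gauge with $0<\|\mu\|_r<\infty$, then
\begin{equation}\label{main-est}
\|u(t)\|_r\le C\,\|\mu\|_r\quad\text{and}\quad u(x,t)\le C\,t^{-\alpha}\,\|\mu\|_r^{\sigma/\lambda}\,r(x)^\gamma\qquad\text{for }0<t<c\,\|\mu\|_r^{2-p}.
\end{equation}
\end{thm}

\begin{thm}[Uniqueness]\label{T-uniq}
Two solutions in $\R^N\times(0,T)$ with the same trace coincide.
\end{thm}

\begin{cor}\label{C-main}
For every $T\in(0,\infty]$, the trace is a bijection between the solutions in $\R^N\times(0,T)$ and the admissible measures. In particular, every solution extends to all positive times. All nonnegative functions in $L^{p-1}(\R^N,\omega)$ are admissible, and $|x|^b$, with $b>-N$, is admissible if and only if $b<sp/(p-1)$.
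\end{cor}

\begin{thm}[Self-similar asymptotics]\label{T-asym}
Let $-N<b<sp/(p-1)$ and $\Lambda:=1/(sp-b(p-2))$. The solution with trace $|x|^b$ has the form $\mathcal U_b(x,t)=t^{b\Lambda}g_b(t^{-\Lambda}|x|)$. If $0\le u_0\in L^1_{\loc}(\R^N)$ satisfies $|x|^{-b}u_0(x)\to1$ as $|x|\to\infty$, then the solution with trace $u_0$ satisfies
\[
\lim_{t\to\infty}t^{-b\Lambda}\,u(t^\Lambda x,t)=g_b(|x|)\qquad\text{locally uniformly in }\R^N .
\]
\end{thm}

Section \ref{S3} contains the \emph{a priori} estimates. In Section \ref{S4} we prove Theorems \ref{T-trace} and \ref{T-uniq}, and in Section \ref{S5} the remaining results. Some technical proofs are postponed to Appendix \ref{app}.

\section{A priori estimates}\label{S3}

\subsection{Local estimates}
For a nonnegative solution, a bound on the local mass also controls the tail. Thus the hypotheses of the next result are purely local. Its proof uses test functions of Boccardo--Gallou\"et type \cite{BG}, as in \cite{DH}. The control of tails by local quantities is in the spirit of \cite{KW}.

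\begin{pro}\label{P-loc}
There is $\kappa=\kappa(N,s,p)\in(0,1)$ with the following property. Let $u$ be a solution in $B_{4R}\times(0,T)$, and let $H>0$ satisfy
\[
\sup_{0<t<T}\int_{B_{4R}}u(t)\le HR^N,\qquad \theta:=TH^{p-2}R^{-\sigma}\le1 .
\]
Then
\begin{gather}
R^{-\sigma}\!\int_0^T\!\!\int_{B_{2R}}u^{p-1}+\int_0^T\!\!\iint_{B_{2R}\times B_{2R}}|\delta u|^{p-1}\,\frac{|x-y|}{R}\dK\le C\,\theta^\kappa HR^N,\label{loc1}\\
\int_0^T\!\!\int_{\R^N}u^{p-1}\,(R+|y|)^{-N-\sigma}\le CH,\label{loc2}\\
u(x,t)\le CH\big(tH^{p-2}R^{-\sigma}\big)^{-\alpha}\qquad\text{in }B_{2R}\times(0,T).\label{loc3}
\end{gather}
\end{pro}

\begin{proof}
By \eqref{scal} we may assume $R=H=1$, so that $\theta=T$. Set
\[
\eps:=\frac s{2N},\qquad q:=p-1-\eps+\frac\sigma N,\qquad U:=1+u ,
\]
and observe that $q>(p-1)(1+\eps)$. Fix $k>p$ so large that $(k-p)q\ge k(p-1-\eps)$. Fix also $\eta\in C^\infty_c(B_3)$ with $0\le\eta\le1$ and $\eta=1$ on $B_2$. Subscripts $x,y$ denote evaluation, and for $u_x>u_y$ we let $d:=\delta u/U_x\in(0,1)$. Testing with $U^{-\eps}\eta^k$ gives
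\[
\frac{d}{dt}\int\frac{U^{1-\eps}}{1-\eps}\,\eta^k=\iint_{u_x>u_y}\Xi\dK,\qquad \Xi:=(dU_x)^{p-1}\big(U_y^{-\eps}\eta_y^k-U_x^{-\eps}\eta_x^k\big).
\]
Note that $U_y=(1-d)U_x$. If $\eta_y\ge\eta_x$, the inequality $1-(1-d)^\eps\ge\eps d$ yields
\[
\Xi\ge\eps\,d^pU_x^{p-1}U_y^{-\eps}\eta_y^k\ge \eps\, d^pU_x^{p-1-\eps}\eta_x^k .
\]
If $\eta_y<\eta_x$, the inequality $(1-d)^{-\eps}\ge1+\eps d$ and Young's inequality yield
\[
\Xi\ge d^{p-1}U_x^{p-1-\eps}\big(\eps d\,\eta_x^k-2k\,\eta_x^{k-1}|\delta\eta|\big)\ge U_x^{p-1-\eps}\big(\tfrac\eps2d^p\eta_x^k-C\eta_x^{k-p}|\delta\eta|^p\big).
\]
We integrate over a compact subinterval of $(0,T)$ and use the mass bound. Since $\eta_y\ge\eta_x$ whenever $y\in B_2$, we obtain
\begin{equation}\label{EE}
E+E'\le C+C\int\!\!\int U^{p-1-\eps}\eta^{k-p}<\infty,
\end{equation}
where
\[
E:=\int\!\!\iint_{u_x>u_y}d^pU_x^{p-1-\eps}\eta_x^k\dK\,dt,\qquad E':=\int\!\!\iint_{u_x>u_y,\ y\in B_2}d^pU_x^{p-1}U_y^{-\eps}\dK\,dt .
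\]

Let $x\in B_3$, with $U_x$ larger than a suitable constant. The ball centered at $x$ of volume $8/U_x$ lies in $B_4$. By Chebyshev's inequality, $u_y<U_x/4$, and hence $d\ge\frac12$, on at least half of it. It follows that
\[
\int_{u_y<u_x}d^p\,|x-y|^{-N-\sigma}dy\ge c\,U_x^{\sigma/N},\qquad\text{so that}\qquad \int\!\!\int U^q\eta^k\le C(1+E).
\]
By the choice of $k$ and Young's inequality, the last term in \eqref{EE} can now be absorbed. Exhausting $(0,T)$, we get
\begin{equation}\label{Ebound}
E+E'+\int_0^T\!\!\int_{B_2}U^q\le C .
\end{equation}
At each time we have $u\le C$ on at least half of $B_2$. Restricting $y$ to this set in $E'$, we find $\int\!\int u^{p-1}\omega\le C(1+E')$, which gives \eqref{loc2}. Next, by H\"older's inequality,
\[
\int_0^T\!\!\iint_{B_2\times B_2}|\delta u|^{p-1}|x-y|\dK\le C E^{\frac{p-1}p}\bigg(\int_0^T\!\!\int_{B_2}U^{(p-1)(1+\eps)}\bigg)^{\frac1p}\le C\,T^\kappa,
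\]
with $p\kappa:=1-(p-1)(1+\eps)/q$. The first term in \eqref{loc1} is bounded in the same way.

In Appendix \ref{app} we deduce from \eqref{Ebound} and \eqref{loc2} that
\begin{equation}\label{supclaim}
u\le C\quad\text{in }B_1\times(\tfrac12,1),\qquad\text{if }T=1 .
\end{equation}
Given $x\in B_2$ and $t\in(0,T)$, let $\rho:=t^{1/\lambda}/2$. Applying \eqref{supclaim} to $\rho^Nu(x+\rho\,\cdot,\,t-\rho^\lambda+\rho^\lambda\,\cdot)$, we get $u(t)\le C\rho^{-N}$ near $x$. This is \eqref{loc3}.
\end{proof}

For a compactly supported Lipschitz function $\zeta$ we introduce the \emph{flux}
\[
\F_\zeta(u,t):=\int_0^t\!\iint|\delta u|^{p-1}|\delta\zeta|\dK\,dt' .
\]
By the equation,
\begin{equation}\label{bal}
\Big|\int u(t_2)\zeta-\int u(t_1)\zeta\Big|\le\F_\zeta(u,t_2)\qquad\text{for }0<t_1<t_2 .
\end{equation}
We say that $\zeta$ is \emph{adapted} to $B_R(x_0)$ if it vanishes outside $B_{3R/2}(x_0)$, $|\zeta|\le1$ and $|\nabla\zeta|\le2/R$. An example is $\zeta_R(x):=\min\{1,(3-2|x|/R)_+\}$, which equals $1$ on $B_R$. In the setting of Proposition \ref{P-loc}, for $\zeta$ adapted to $B_R$, estimate \eqref{loc1} gives
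\begin{equation}\label{flux}
R^{-N}\F_\zeta(u,T)\le C\,\theta^\kappa H+C\int_0^T\!\!\int_{|y|>2R}u^{p-1}|y|^{-N-\sigma}.
\end{equation}
Since $J(\delta u)\le u(x)^{p-1}$, the tail can only add mass. Hence we also have
\begin{equation}\label{lower}
\int u(t_2)\zeta_R\ge\int u(t_1)\zeta_R-C\,\theta^\kappa HR^N\qquad\text{for }0<t_1<t_2<T .
\end{equation}

\begin{pro}\label{P-pers}
There is $\theta_0\in(0,1)$ with the following property. Let $u$ be a solution in $\R^N\times(0,T)$ and let $0<t_1<t_2<T$. If $\int_{B_R}u(t_1)\ge HR^N$ and $(t_2-t_1)H^{p-2}R^{-\sigma}\le\theta_0$, then $\int_{B_{2R}}u(t_2)\ge\frac14HR^N$.
\end{pro}

\begin{proof}
We may assume $R=H=1$. Pick a bounded $v_0$ with $0\le v_0\le u(t_1)\chi_{B_1}$ and $\frac12\le\int v_0\le1$. Let $v$ be given by (K1) with $\Omega=B_4$, starting from $v_0$ at time $t_1$. The function $(v-u)_+$ vanishes outside $B_4$. Testing the difference of the equations with it and using the monotonicity of $J$, we get $v\le u$. Since $\int v(t)\le1$, estimate \eqref{lower} applies to $v$ and gives $\int_{B_2}v(t_2)\ge\frac12-C\theta_0^\kappa$.
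\end{proof}

\subsection{Global smoothing and a Cauchy estimate}
In this subsection $r$ is a gauge, and we consider solutions in $\R^N\times(0,T)$ such that
\begin{equation}\label{std}
T\le1\qquad\text{and}\qquad\|u(t)\|_r\le1\quad\forall t\in(0,T).
\end{equation}

\begin{pro}\label{P-glob}
Under \eqref{std}, $u$ is continuous, and for all $x_0\in\R^N$ and $t\in(0,T)$ we have
\begin{gather}
u(x_0,t)\le C\,t^{-\alpha}h(x_0),\label{g1}\\
\F_\zeta(u,t)\le C\,t^\kappa r(x_0)^{N+\gamma}\qquad\text{if $\zeta$ is adapted to }B_{r(x_0)}(x_0),\label{g2}\\
|u(x,t)-u(y,t)|\le C\,t^{-\alpha-s/\lambda}\,h(x_0)\Big(\frac{|x-y|}{r(x_0)}\Big)^s\qquad\forall x,y\in B_{2r(x_0)}(x_0).\label{g3}
\end{gather}
Moreover, $\F_\varphi(u,t)\le C(\varphi,r)\,t^\kappa$ for every compactly supported Lipschitz function $\varphi$.
\end{pro}

\begin{proof}
Proposition \ref{P-loc} applies around every point $y$, with $R=r(y)$, $H=h(y)$ and $\theta=t$. This gives \eqref{g1}, as well as
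\[
\int_0^t\!\fint_{B_{r(y)}(y)}u^{p-1}\le C\,t^\kappa h(y)\,r(y)^\sigma=C\,t^\kappa h(y)^{p-1}.
\]
By \eqref{aver} and \eqref{gauge}, the tail in \eqref{flux}, centered at $x_0$, is thus at most $Ct^\kappa h(x_0)$. This proves \eqref{g2}. The statement on $\varphi$ follows by a partition of unity.

Now normalize at $x_0$, and let $x\in B_2$ and $\rho:=t^{1/\lambda}\le1$. The function $w(y,\tau):=t^\alpha u(x+\rho y,t\tau)$ is a solution, and $w\le C\,h(x+\rho y)$ for $\tau\in(\frac12,1]$. By \eqref{gauge}, it satisfies the hypotheses of (K2) with $L=C$. We obtain continuity, and \eqref{g3} for $|x-y|<\rho/2$. For the other pairs, \eqref{g3} follows from \eqref{g1}.
\end{proof}

The next result plays the role of the Cauchy estimates of \cite{MPQ}. Since the operator is nonlinear, we replace $|u-v|$ with a function of $u-v$ that is quadratic near zero and has linear growth.

\begin{pro}\label{P-cauchy}
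Let $u$ and $v$ satisfy \eqref{std} with the same gauge. If $u(t)-v(t)\to0$ in $L^1_{\loc}(\R^N)$ as $t\to0$, then $u=v$.
\end{pro}

\begin{proof}
Let $z:=u-v$ and $\eps:=s/N$. Define $\Gamma$ by $\Gamma(0)=\Gamma'(0)=0$ and $\Gamma''(\xi)=(1+|\xi|)^{-1-\eps}$. Then $\Gamma(\xi)$ is comparable to $\min\{\xi^2,|\xi|\}$, and $|\Gamma'(\xi)|$ to $\min\{|\xi|,1\}$. If $|z_y|\le|z_x|$ and $\eta\ge0$, then
\begin{equation}\label{alg}
\begin{aligned}
\delta z\;\delta\big(\Gamma'(z)\eta^2\big)&=\eta_x^2\,\delta z\;\delta\Gamma'(z)+\Gamma'(z_y)\,\delta z\;\delta(\eta^2)\\
&\ge\eta_x^2\,\Gamma''(z_x)|\delta z|^2-|\Gamma'(z_x)|\,|\delta z|\big(2\eta_x|\delta\eta|+|\delta\eta|^2\big)\\
&\ge-C\,|\delta\eta|^2\,\Gamma(z_x)\,(1+|z_x|)^\eps .
\end{aligned}
\end{equation}
For $t_0\in(0,T)$ we set
\[
Y^2:=\sup_{0<t\le t_0}\ \sup_{x_0\in\R^N}\ \fint_{B_{r(x_0)}(x_0)}\Gamma\Big(\frac{z(x,t)}{h(x_0)}\Big)\,dx .
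\]
By \eqref{std} we have $Y\le C$. Fix $x_0$ and normalize there. For $t\le t_0$, a covering argument and the Cauchy--Schwarz inequality give
\begin{equation}\label{Yb}
\int_{B_2}\Gamma(z)\le CY^2,\qquad\int_{B_2}|\Gamma'(z)|\le CY,\qquad\fint_{B_{r(y)}(y)}|z|\le C(Y+Y^2)\,h(y)\le CY h(y).
\end{equation}
Write $J(\delta u)-J(\delta v)=a\,\delta z$, where $a$ is symmetric in $(x,y)$ and $0\le a\le C(|\delta u|+|\delta v|)^{p-2}$. By \eqref{g3} and \eqref{g1},
\[
a\le C\,t^{-1+\frac{2s}\lambda}|x-y|^{s(p-2)}\quad\text{if }x,y\in B_2,\qquad a\le C\,t^{-1+\frac\sigma\lambda}(1+h(y))^{p-2}\quad\text{if }x\in B_2 .
\]
Also, $(1+|z|)^\eps\le Ct^{-s/\lambda}$ in $B_2$. We test the difference of the equations with $\Gamma'(z)\zeta_1^2$. We use \eqref{alg} on $B_2\times B_2$, and the sign condition $z\Gamma'(z)\ge0$ on the remaining pairs. This gives
\begin{align*}
\frac d{dt}\int\Gamma(z)\zeta_1^2\le{}&C\,t^{-1+\frac s\lambda}\int_{B_2}\Gamma(z_x)\int_{B_2}|x-y|^{2-2s-N}dy\,dx\\
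&+C\,t^{-1+\frac\sigma\lambda}\int_{B_2}|\Gamma'(z)|\,dx\int_{|y|>2}\frac{(1+h)^{p-2}|z|}{|y|^{N+\sigma}}\,dy .
\end{align*}
By \eqref{Yb}, \eqref{aver} and \eqref{gauge}, the right-hand side is at most $Ct^{-1+s/\lambda}Y^2$. By assumption, $\int\Gamma(z(t))\zeta_1^2\to0$ as $t\to0$. Integrating in time and taking the supremum over $x_0$, we find
\[
Y^2\le C\,t_0^{s/\lambda}\,Y^2 .
\]
Hence $Y=0$ if $t_0\le c$. Since $c$ depends only on $N,s,p$, finitely many repetitions of the argument cover $(0,T)$.
\end{proof}

\section{Initial traces and uniqueness}\label{S4}

\begin{proof}[Proof of Theorem \ref{T-trace}]
Fix $T'<T$ and choose $t_2\in(T',T)$ with $u(t_2)\in L^{p-1}(\R^N,\omega)$. Let $\eps\in(0,1]$ satisfy $t_2(4^{N+\gamma}\eps)^{p-2}\le\theta_0$. Let $r$ be the gauge that Lemma \ref{L-gauge} associates with $f:=C_0\,\eps^{-1}u(t_2)$, where $C_0$ is a large constant.

Suppose that $\int_{B_R(x)}u(t)>\eps R^{N+\gamma}$ for some $t\le T'$. Proposition \ref{P-pers} with $H=\eps R^\gamma$ gives $\fint_{B_{2R}(x)}f>(2R)^\gamma$, whence $2R<r(x)$. Therefore $r$ $\eps$-controls $u(t)$ for all $t\in(0,T']$.

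After the scaling \eqref{scal} with $R=1$ and $H=4^{N+\gamma}\eps$, the restriction of $u$ to $(0,T')$ satisfies \eqref{std}. By Proposition \ref{P-glob}, $u$ is continuous. By the same proposition and \eqref{bal}, $\int u(t)\varphi$ has a limit as $t\to0$ for all $\varphi\in C_c^\infty(\R^N)$. Since the local masses are bounded, $u$ has a trace $\mu$. By lower semicontinuity, $r$ $\eps$-controls $\mu$, so $\mu$ is admissible. The last assertion follows from \eqref{loc2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-uniq}]
Let $u$ and $v$ have the same trace $\mu$. We repeat the previous proof with $u(t_2)+v(t_2)$ in place of $u(t_2)$. After restricting to an arbitrary $(0,T')$ and rescaling, we may thus assume that both solutions satisfy \eqref{std} with the same gauge. By Proposition \ref{P-cauchy}, it is enough to show that $z:=u-v$ tends to zero in $L^1_{\loc}(\R^N)$ as $t\to0$. We write $\F_\zeta(t):=\F_\zeta(u,t)+\F_\zeta(v,t)$ and split the proof into claims.

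\medskip

\noindent\textbf{Claim 1:} \emph{There are a measure $\nu\le\mu$ and measures $\D_t$, which decrease to zero as $t\downarrow0$, such that}
\begin{equation}\label{kato}
\Big|\int z_+(t)\,\zeta-\int\zeta\,d\nu+\int\zeta\,d\D_t\Big|\le\F_\zeta(t),\qquad\Big|\int z(t)\,\zeta\Big|\le\F_\zeta(t)
\end{equation}
\emph{for every compactly supported Lipschitz function $\zeta$, and such that for every ball $B$}
\begin{equation}\label{diss}
\D_t(B)\ge2^{2-p}\int_0^t\!\iint_{\{x,y\in B:\ z(x)>0\ge z(y)\}}\big(z_+(x)+z_-(y)\big)^{p-1}\dK\,dt' .
\end{equation}

Let $G:=J(\delta u)-J(\delta v)$, so that $G\,\delta z\ge2^{2-p}|\delta z|^p$. Let $\psi_\eps(\xi):=\min\{\xi_+/\eps,1\}$. We test the difference of the equations with $\psi_\eps(z)\zeta$ on $(t_1,t_2)$, and use the identity
\[
\delta\big(\psi_\eps(z)\zeta\big)=\frac{\zeta_x+\zeta_y}2\,\delta\psi_\eps(z)+\frac{\psi_\eps(z_x)+\psi_\eps(z_y)}2\,\delta\zeta .
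\]
As $\eps\to0$, the contribution of the second term converges by dominated convergence. Its limit $\mathcal I(\zeta)$ satisfies $|\mathcal I(\zeta)|\le\F_\zeta(t_2)$. The terms coming from the time derivative also converge. Therefore the limit
\[
\D_{t_1,t_2}(\zeta):=\lim_{\eps\to0}\frac12\int_{t_1}^{t_2}\!\!\iint G\;\delta\psi_\eps(z)\,\frac{\zeta_x+\zeta_y}2\dK\,dt=\int z_+(t_1)\zeta-\int z_+(t_2)\zeta-\mathcal I(\zeta)
\]
exists. Since $G\,\delta\psi_\eps(z)\ge0$, it defines a measure, which is additive with respect to the time interval. The right-hand side stays bounded as $t_1\to0$. Hence $\D_{t_1,t}$ increases to a Radon measure $\D_t$, and $\D_t\downarrow0$ as $t\downarrow0$.

The same identity then shows that $z_+(t_1)$ converges vaguely to a measure $\nu$, and that the first inequality in \eqref{kato} holds. We have $\nu\le\mu$ because $z_+\le u$. The second inequality in \eqref{kato} follows from \eqref{bal}, since the traces agree. Finally, \eqref{diss} follows from Fatou's lemma upon letting $\zeta\uparrow\chi_B$.

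\medskip

If $\nu=0$, then \eqref{kato} shows that $z_+(t)$ and $z_-(t)=z_+(t)-z(t)$ tend to zero in $L^1_{\loc}$, and we are done. So we assume by contradiction that $\nu\ne0$. By the Besicovitch differentiation theorem \cite[Theorem 2.12]{Ma}, there is a point, which we take as the origin, at which
\begin{equation}\label{point}
\lim_{\rho\to0}\frac{\nu(B_\rho)}{\mu(B_\rho)}=f>0,\qquad\lim_{\rho\to0}\frac{\D_{1/k}(B_\rho)}{\mu(B_\rho)}=g_k\ \xrightarrow[k\to\infty]{}\ 0,\qquad\liminf_{\rho\to0}\frac{\mu(B_\rho)}{\rho^N}>0 .
\end{equation}
Here we used that the densities of the measures $\D_{1/k}$ with respect to $\mu$ decrease to zero $\mu$-a.e.

Fix $\beta=\beta(N,s,p)>0$ so small that $\beta':=\kappa(\sigma-\beta(p-2))-\beta>0$. By \eqref{point}, $\rho^{-N-\beta}\mu(B_\rho)\to\infty$ as $\rho\to0$. By almost maximizing this quotient over $[\rho_1,2]$ and letting $\rho_1\to0$, we find a sequence of radii $\rho\to0$ such that
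\begin{equation}\label{good}
\mu(B_R)\le2M\,(R/\rho)^{N+\beta}\quad\forall R\in[\rho,2],\qquad\text{where }M:=\mu(B_\rho).
\end{equation}
From now on $\rho$ ranges in this sequence, and $o(1)$ refers to $\rho\to0$. We set
\[
H_0:=M\rho^{-N},\qquad\tau:=\rho^\sigma H_0^{2-p}.
\]
Note that $H_0$ is bounded away from zero, so that $\tau=o(1)$.

\medskip

\noindent\textbf{Claim 2:} \emph{There is $\theta_1=\theta_1(N,s,p)\in(0,1)$ such that, for all $\theta\in(0,\theta_1]$,}
\begin{equation}\label{smallflux}
\F_{\zeta_\rho}(\theta\tau)\le\big(C\theta^\kappa+o(1)\big)M .
\end{equation}

For $t\in(0,\tau]$ we define
\[
S(t):=\sup_{0<t'\le t}\ \sup_{\rho\le R\le8}\ \frac{\int_{B_R}(u+v)(t')}{H_0R^N(R/\rho)^\beta},\qquad\vartheta(t):=\frac t\tau\,S(t)^{p-2}.
\]
The function $S$ is finite, continuous and nondecreasing, and $\vartheta(t)\to0$ as $t\to0$. Suppose that $\vartheta=\vartheta(t)\le c_0$, where $c_0$ is a small constant. For $R\in[\rho,2]$ we apply Proposition \ref{P-loc} to $u$ and $v$ on $(0,t)$, with
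\[
H_R:=4^{N+\beta}S(t)H_0\,(R/\rho)^\beta,\qquad\theta_R:=tH_R^{p-2}R^{-\sigma}=C\vartheta\,(R/\rho)^{\beta(p-2)-\sigma}\le1 .
\]
These quantities satisfy $\theta_R^\kappa H_R=C\vartheta^\kappa S(t)H_0\,(R/\rho)^{-\beta'}$.

Let $R\in[\rho,1]$. We split the tail in \eqref{flux} into dyadic annuli with inner radii $2^jR\le2$, to which we apply \eqref{loc1}, and a remainder contained in $\{|y|>2\}$. The annuli give a convergent geometric series, because $\beta'>0$. The remainder is at most $C\int_0^\tau\!\int(u^{p-1}+v^{p-1})\,\omega=o(1)$, by Theorem \ref{T-trace}. Therefore
\begin{equation}\label{fl2}
R^{-N}\F_{\zeta_R}(t)\le\big(C\vartheta^\kappa S(t)+o(1)\big)H_0\qquad\forall R\in[\rho,1].
\end{equation}
By \eqref{bal} we have $\int_{B_R}(u+v)(t')\le2\mu(B_{2R})+\F_{\zeta_R}(t)$. In view of \eqref{good} and \eqref{fl2}, for $R\le1$ the quotient defining $S(t)$ is thus at most $C+C\vartheta^\kappa S(t)$. For $R\in[1,8]$ it is $o(1)$, since $H_0\rho^{-\beta}\to\infty$.

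If $c_0$ is small enough, we conclude that $S(t)\le C_1$ whenever $\vartheta(t)\le c_0$. By continuity, $\vartheta(t)\le c_0$ for all $t\le\theta_1\tau$, where $\theta_1:=c_0C_1^{2-p}$ and we may take $C_1\ge1$. Now \eqref{smallflux} follows from \eqref{fl2} with $R=\rho$.

\medskip

\noindent\textbf{End of proof.} Fix $\theta\le\theta_1$ so small that $C\theta^\kappa\le f/16$ in \eqref{smallflux}. For each fixed $k$, from \eqref{point} and \eqref{good} we have
\begin{equation}\label{Dup}
\D_{\theta\tau}(B_{2\rho})\le\D_{1/k}(B_{2\rho})\le C\big(g_k+o(1)\big)M .
\end{equation}
Let $k$ be large and then $\rho$ small. By \eqref{kato} with $\zeta=\zeta_\rho$, for all $t\le\theta\tau$ we get
\[
\int_{B_{2\rho}}z_\pm(t)\ge\nu(B_\rho)-\D_{\theta\tau}(B_{2\rho})-2\F_{\zeta_\rho}(\theta\tau)\ge\frac f2\,M .
\]
At each time, one of the sets $\{z>0\}$ and $\{z\le0\}$ fills at least half of $B_{2\rho}$. In either case, Jensen's inequality shows that the double integral in \eqref{diss}, with $B=B_{2\rho}$, is at least $c\,\rho^{N-\sigma}(fH_0)^{p-1}$. Hence
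\[
\D_{\theta\tau}(B_{2\rho})\ge c\,\theta\tau\,\rho^{N-\sigma}(fH_0)^{p-1}=c\,\theta f^{p-1}M .
\]
Since $\theta$ and $f$ do not depend on $k$ and $g_k\to0$, this contradicts \eqref{Dup}.
\end{proof}

\section{Existence and asymptotic convergence}\label{S5}

\begin{lem}\label{L-comp}
Let $u_k$ be solutions that satisfy \eqref{std} with the same gauge, and suppose that their traces $\mu_k$ converge vaguely to $\mu$. Then a subsequence converges, locally uniformly in $\R^N\times(0,T)$, to a solution $u$ that satisfies \eqref{std} and has trace $\mu$.
\end{lem}

\begin{proof}
By \eqref{g1} and (K2), the sequence is locally bounded and equicontinuous, so a subsequence converges locally uniformly. The bound on $E$ in \eqref{Ebound} and estimate \eqref{g1} show that it is bounded in $L^p_{\loc}((0,T);W^{s,p}_{\loc}(\R^N))$. Hence $J(\delta u_k)\rightharpoonup J(\delta u)$ in $L^{p/(p-1)}(d\mathcal K\,dt)$ on compact sets. The tails pass to the limit by dominated convergence, since $h^{p-1}\omega$ is integrable. Thus $u$ is a solution. Finally, the inequality $|\int u_k(t)\varphi-\int\varphi\,d\mu_k|\le C(\varphi,r)\,t^\kappa$ passes to the limit and identifies the trace.
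\end{proof}

\begin{pro}\label{P-exist}
There are $\eps_0,T_0\in(0,1)$, depending only on $N,s,p$, with the following property. If $r\ge1$ is a gauge and $\|\mu\|_r\le\eps_0$, then $\mu$ is the trace of a solution that satisfies \eqref{std} with $T=T_0$.
\end{pro}

\begin{proof}
Let $\mu_k$ be the mollification of $\chi_{B_k}\mu$ at scale $1/k$. Since $r\ge1$, we have $\|\mu_k\|_r\le C\eps_0$. Let $u_k$ be given by (K1) with $\Omega=\R^N$ and datum $\mu_k$. The function $t\mapsto\|u_k(t)\|_r$ is continuous on $[0,\infty)$, because $\|\cdot\|_r\le C\|\cdot\|_{2}$. As long as it does not exceed $1$ and $t\le1$, estimates \eqref{bal} and \eqref{g2} give
\[
\|u_k(t)\|_r\le C\eps_0+C\,t^\kappa .
\]
We choose $\eps_0$ and $T_0$ so that the right-hand side is at most $\frac12$ for $t\le T_0$. Then $\|u_k(t)\|_r\le1$ on $(0,T_0)$, and Lemma \ref{L-comp} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-exist}]
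Let $K>0$. By Lemma \ref{L-adm}(a), there is a gauge $r\ge1$ with $\|K\mu\|_r\le\eps_0$. Let $v$ be the solution with trace $K\mu$ provided by Proposition \ref{P-exist}. Then $K^{-1}v(x,K^{2-p}t)$ is a solution in $\R^N\times(0,K^{p-2}T_0)$ with trace $\mu$. By Theorem \ref{T-uniq}, these solutions are restrictions of one another. Letting $K\to\infty$, we obtain a global solution. For a given gauge, the choice $K=\eps_0/\|\mu\|_r$ and \eqref{g1} yield \eqref{main-est}, since $1-\alpha(p-2)=\sigma/\lambda$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C-main}]
The bijection and the extension property follow from Theorems \ref{T-trace}, \ref{T-exist} and \ref{T-uniq}. Functions in $L^{p-1}(\R^N,\omega)$ are admissible by Lemma \ref{L-adm}(b), and so is $|x|^b$ for $-N<b<\sigma/(p-1)$. If $b\ge\sigma/(p-1)$, then for $\mu=|x|^b\,dx$ we have $\mathcal R_\mu(x)^\gamma\ge c\,|x|^{\sigma/(p-1)}$ for large $|x|$, and \eqref{adm} fails.
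\end{proof}

\begin{proof}[Proof of Theorem \ref{T-asym}]
For $\xi>0$ we set $u_\xi(x,t):=\xi^{-b}u(\xi x,\xi^{1/\Lambda}t)$, which is a solution by \eqref{scal}. The datum $|x|^b$ is invariant under this scaling and under rotations. By uniqueness, $\mathcal U_b$ therefore has the stated form.

The traces $u_{0,\xi}:=\xi^{-b}u_0(\xi\,\cdot)$ converge to $|x|^b$ in $L^1_{\loc}(\R^N)$ as $\xi\to\infty$, because $b>-N$. For large $\xi$, they are at most $2|x|^b$ outside $B_1$ and have bounded mass in $B_1$. Let $K$ satisfy $K^{p-2}T_0=2$. By Lemma \ref{L-adm}(b), there is a single gauge $r\ge1$ with $\|Ku_{0,\xi}\|_r\le\eps_0$ for all large $\xi$. By Proposition \ref{P-exist} and uniqueness, the solutions $Ku_\xi(x,K^{p-2}t)$ satisfy \eqref{std} with $T=T_0$.

Lemma \ref{L-comp} and Theorem \ref{T-uniq} then show that $u_\xi\to\mathcal U_b$ locally uniformly in $\R^N\times(0,2)$. It remains to evaluate at time $1$ and take $\xi=t^\Lambda$.
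\end{proof}

\appendix

\section{Proofs of auxiliary results}\label{app}

\begin{proof}[Proof of Lemma \ref{L-gauge}]
Let $m:=p-1$ and $q:=p/2\in(1,m)$. For a large $L$ to be chosen, we set $\langle x\rangle:=L+|x|$ and
\[
\mathsf Mg(x):=\sup_{0<R\le\langle x\rangle/2}\fint_{B_R(x)}|g| .
\]
The Hardy--Littlewood theorem, applied on the sets where $\langle x\rangle$ is comparable to $2^jL$, shows that $\mathsf M$ is bounded on $L^{m/q}(\R^N,\langle x\rangle^{-N-\sigma})$. Its norm is at most a constant $C_2$ that does not depend on $L$. Following \cite{RdF}, we define $F$ by
\[
F^q:=\sum_{j=0}^\infty(2C_2)^{-j}\,\mathsf M^j\big[(f+r_0^\gamma)^q\big].
\]
Then, for $L$ large enough,
\begin{equation}\label{Fprop}
F\ge f+r_0^\gamma,\qquad\mathsf M(F^q)\le2C_2F^q,\qquad\int\frac{F^m}{\langle x\rangle^{N+\sigma}}\le C\int\frac{(f+r_0^\gamma)^m}{\langle x\rangle^{N+\sigma}}\le1 .
\end{equation}
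Let $\varrho(x)$ be the supremum of the radii $R$ with $\fint_{B_R(x)}F^q\ge R^{\gamma q}$. Clearly $\varrho\ge r_0$. By Jensen's inequality and \eqref{Fprop}, any such $R$ satisfies
\[
R^{\gamma+\sigma}=R^{\gamma m}\le CR^{-N}(\langle x\rangle+R)^{N+\sigma}.
\]
If $R\ge\langle x\rangle/100$, this forces $R\le C$, which is impossible for large $L$. Hence $\varrho\le\langle x\rangle/100$, and the supremum is attained. We define
\[
r(x):=\sup_{y\in\R^N}\Big(\varrho(y)-\frac{|x-y|}{20}\Big).
\]
This function has Lipschitz constant at most $1/20$, and $\varrho\le r\le\langle x\rangle/100$. For $R\ge r(x)$ we have $\fint_{B_R(x)}F^q\le R^{\gamma q}$, which implies the required bound on $f$. It remains to prove \eqref{gauge}.

In the definition of $r(x)$, only the points $y$ with $|x-y|<20\varrho(y)$ matter. For such points $B_{\varrho(y)}(y)\subset B_{21\varrho(y)}(x)$ and $21\varrho(y)\le\langle x\rangle/2$. Thus $\varrho(y)^{\gamma q}\le C\,\mathsf M(F^q)(x)$, and we deduce that $h\le CF$.

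Next, let $r(x)\le R\le\langle x\rangle/8$. For $x'\in B_{r(x)}(x)$ we have $\fint_{B_R(x)}F^q\le C\,\mathsf M(F^q)(x')\le CF(x')^q$. Averaging in $x'$, we get $\fint_{B_R(x)}F^q\le Ch(x)^q$. Since $h\le CR^\gamma$ on $B_R(x)$, it follows that
\[
R^{-\sigma}\fint_{B_R(x)}h^m\le CR^{-\sigma+\gamma(m-q)}\fint_{B_R(x)}F^q\le CR^{-\gamma(q-1)}h(x)^q .
\]
Summing over $R=2^jr(x)$, we see that the region $r(x)<|y-x|<\langle x\rangle/16$ contributes at most $Ch(x)$ to the integral in \eqref{gauge}. In the remaining region $\langle y\rangle\le17|x-y|$. By \eqref{Fprop}, its contribution is at most $C\le Ch(x)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L-adm}]
(a) Suppose that $\mu(B_R(x))>\eps R^{N+\gamma}$. For $\theta\in(0,1)$, cover $B_R(x)$ with at most $C\theta^{-N}$ balls of radius $\theta R/2$ centered in it. One of them, say $B'$, satisfies
\[
\mu(B')>c\,\eps\,\theta^NR^{N+\gamma}\ge(\theta R)^{N+\gamma},
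\]
provided we fix $\theta$ with $\theta^\gamma\le c\,\eps$. Hence $\mathcal R_\mu\ge\theta R$ on $B'\subset B_{2R}(x)$. Therefore $f:=C(\eps)\,\mathcal R_\mu^\gamma$, with $C(\eps)$ large, satisfies $\fint_{B_{2R}(x)}f>(2R)^\gamma$. If $r$ is the gauge that Lemma \ref{L-gauge} associates with $f$, we conclude that $2R<r(x)$.

(b) Apply Lemma \ref{L-gauge} to $2|B_1|f/\eps$, with $r_0\ge1$ so large that $2M\le\eps r_0^{N+\gamma}$.
\end{proof}

\begin{proof}[Proof of \eqref{supclaim}]
We use De Giorgi's method. The far tail is absorbed in a time-dependent level, as in \cite{KW,Li}. Set
\[
\ell(t):=C_3\int_0^t\!\!\int u^{p-1}\omega,\qquad g(t):=\int_{B_2}u(t)^{p-1},\qquad a:=\frac q{p-1}>1 ,
\]
with $C_3$ large and $q$ as in \eqref{Ebound}. By \eqref{loc2} and \eqref{Ebound}, we have $\ell\le C$ and $\|g\|_{L^a(0,1)}\le C$. Fix $t_*\in(\frac12,1)$, and let $I_\rho:=(1-\rho/2,t_*)$ and $Q_\rho:=B_\rho\times I_\rho$. For $w=(u-k-\ell(t))_+$, with $k\ge0$, we define
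\[
X(w,\rho):=\sup_{I_\rho}\int_{B_\rho}w^2+\int_{I_\rho}\!\iint_{B_\rho\times B_\rho}|\delta w|^p\dK+\iint_{Q_\rho}w^p .
\]

Let $1\le\rho<R\le\frac32$. We test with $w\eta^p$, where $\eta$ is a standard cutoff that equals $1$ on $Q_\rho$ and vanishes for $|x|\ge(\rho+R)/2$ and for $t\le1-R/2$. On $B_R\times B_R$ we use the usual inequality (see \cite{DKP})
\[
J(\delta u)\,\delta(w\eta^p)\ge c\,|\delta(w\eta)|^p-C\max\{w_x,w_y\}^p\,|\delta\eta|^p .
\]
For $y\notin B_R$ we use $-J(\delta u)\le u(y)^{p-1}$. The points $y\notin B_2$ are compensated by the term $\ell'\int w\eta^p$ that comes from the time derivative. We obtain
\begin{equation}\label{cacc}
X(w,\rho)\le\frac{C}{(R-\rho)^{C}}\bigg[\iint_{Q_R}(w^p+w^2)+\int_{I_R}g(t)\int_{B_R}w\bigg].
\end{equation}
For $i\in\{1,2\}$ we also have the Gagliardo--Nirenberg inequality
\begin{equation}\label{GN}
\iint_{Q_\rho}w^{p+i\sigma/N}\le C\,X(w,\rho)\,\Big(\sup_{I_\rho}\int_{B_\rho}w^i\Big)^{\sigma/N}.
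\end{equation}
To see this, let $D(x)^p:=w(x)^p+\int_{B_\rho}|\delta w|^p|x-y|^{-N-\sigma}dy$. Comparing $w(x)$ with its average over $B_\varsigma(x)\cap B_\rho$ gives $w(x)\le C\varsigma^sD(x)+C\varsigma^{-N/i}\|w\|_{L^i(B_\rho)}$ for $\varsigma\le1$. The same bound is trivial for $\varsigma>1$. Optimizing in $\varsigma$ and integrating yields \eqref{GN}.

We first take $w_0:=(u-\ell)_+$. By \eqref{cacc}, \eqref{GN} with $i=1$, and the mass bound, the finite quantity $\Phi(\rho):=\iint_{Q_\rho}w_0^p$ satisfies
\[
\Phi(\rho)\le C(R-\rho)^{-C}\big(1+\Phi(R)\big)^{\frac p{p+\sigma/N}}\le\tfrac12\Phi(R)+C(R-\rho)^{-C}.
\]
The standard iteration lemma gives $\Phi(\frac{11}8)\le C$. Hence $X(w_0,\frac54)\le C$ by \eqref{cacc}.

Now let $k\ge1$, and set
\[
\rho_j:=1+2^{-j-2},\qquad w_j:=\big(u-k(1-2^{-j})-\ell\big)_+,\qquad X_j:=X(w_j,\rho_j)\le X_0\le C .
\]
We have $w_j\ge2^{-j-1}k$ wherever $w_{j+1}>0$. So \eqref{GN} with $i=2$ gives
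\[
\iint_{Q_{\rho_j}}\big(w_{j+1}+w_{j+1}^2+w_{j+1}^p\big)\le C^{j+1}k^{-\frac{2\sigma}N}X_j^{1+\frac\sigma N},\qquad\sup_{I_{\rho_j}}\int_{B_{\rho_j}}w_{j+1}\le2^{j+1}X_j .
\]
By H\"older's inequality in time, the last term in \eqref{cacc} is at most
\[
\|g\|_{L^a}\Big(\sup_{I_{\rho_j}}\int_{B_{\rho_j}}w_{j+1}\Big)^{\frac1a}\Big(\iint_{Q_{\rho_j}}w_{j+1}\Big)^{1-\frac1a}.
\]
Altogether,
\[
X_{j+1}\le C^{j+1}k^{-2e}X_j^{1+e},\qquad e:=\frac\sigma N\Big(1-\frac1a\Big)>0 .
\]
Thus $X_j\to0$ if $k$ is a large enough constant. This means that $u\le k+\ell\le C$ in $Q_1$. Letting $t_*\to1$ completes the proof.
\end{proof}

\end{document}
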